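\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\hat h}
\newcommand{\bg}{\bar g}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of bubbling for perturbations\\ of the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi and Kim constructed blowing-up solutions for subcritical, supercritical and linear perturbations of the fractional Yamabe equation. We give a short proof of both of their theorems, under the same hypotheses, after correcting an interchanged pair of signs in the first statement. The three problems are treated together in one fixed Hilbert space. A single Pohozaev computation determines the position and the scale of the bubble, so no reduced energy has to be expanded or differentiated.
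\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X^{N+1},g^+)$ be a connected asymptotically hyperbolic manifold with conformal infinity $(M^N,[\hh])$. Fix $s\in(0,1)$, write $P=P^s[g^+,\hh]$ for the fractional Paneitz operator, and put
\[p=\frac{N+2s}{N-2s},\qquad m=\frac{N-2s}{2}.\]
Given $f\in C^1(M)$ and a small $\ep>0$, this note deals with the equations
\begin{equation}\label{main1}\tag{$1_\pm$}
Pu+fu=u^{p\pm\ep},\qquad u>0\quad\text{on }M,
\end{equation}
and
\begin{equation}\label{main2}\tag{2}
Pu+\ep fu=u^{p},\qquad u>0\quad\text{on }M.
\end{equation}

The unperturbed equation is the fractional Yamabe problem of Gonz\'alez and Qing \cite{GQ}; see Kim, Musso and Wei \cite{KMW1,KMW2} for existence and compactness results. For $s=1$, blowing-up solutions of \eqref{main1} were found by Micheletti, Pistoia and V\'etois \cite{MPV}. The nonlocal case is due to Choi and Kim \cite{CK}, whose results we now recall.

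Let $\rho$ be a smooth defining function which near $M$ is the geodesic one associated with $\hh$, and let $\bg=\rho^2g^+$. Denote by $H$ the trace of the second fundamental form of $M$ in $(\overline X,\bg)$. On the space $\mh=H^1(X;\rho^{1-2s})$ consider the form
\[Q(U,V)=\kappa_s\int_X\big(\rho^{1-2s}(\nabla U,\nabla V)_{\bg}+EUV\big)\,dv_{\bg},\qquad \kappa_s=\frac{\Gamma(s)}{2^{1-2s}\Gamma(1-s)},\]
where $E=\rho^{m-N-1}\big(-\Delta_{g^+}-m(N-m)\big)\rho^m$. The coercivity hypothesis is that, for some $c_0>0$,
\begin{equation}\label{coer}
Q(U,U)+\int_M\tilde fU^2\,dv_{\hh}\ge c_0\int_X\rho^{1-2s}U^2\,dv_{\bg}\qquad\text{for all }U\in\mh,
\end{equation}
with $\tilde f=f$ for \eqref{main1} and $\tilde f=0$ for \eqref{main2}. A critical point of a $C^1$ function is \emph{$C^1$-stable} if it is an isolated zero of the gradient with nonzero local Brouwer degree.

\begin{thm}\label{thm1}
Let $s\in(0,1)$ and $N>\max\{4s,1\}$, and let $H\equiv0$ if $s\ge1/2$. Assume \eqref{coer}, and let $\sigma_0$ be a $C^1$-stable critical point of $f$.
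\begin{enumerate}
\item If $f(\sigma_0)>0$, then $(1_-)$ has a solution $u_\ep$ for every small $\ep>0$.
\item If $f(\sigma_0)<0$, then $(1_+)$ has a solution $u_\ep$ for every small $\ep>0$.
\end{enumerate}
In both cases $u_\ep\in C^{1,\beta}(M)$ for all $\beta<\min\{2s,1\}$, and $u_\ep$ blows up at $\sigma_0$ as $\ep\to0$. More precisely, $u_\ep^{p+1}dv_{\hh}$ converges to a positive multiple of the Dirac mass at $\sigma_0$.
\end{thm}

This is \cite[Theorem 1.1]{CK} with two misprints corrected. First, the labels $(1_+)$ and $(1_-)$ are interchanged in the statement printed there. The pairing above is the one obtained in \cite[Section 7]{CK}, and Appendix \ref{app} shows that the printed pairing is false. Second, the factor $\kappa_s$ is missing from the coercivity hypothesis displayed in \cite{CK}, although it is present in the norm to which that hypothesis is applied.

The second theorem involves positive constants $d_1$ and $d_s$, defined in Subsection \ref{sub_bubble}, and, for $s<1/2$,
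\begin{equation}\label{cstar}
c_*=\frac{2N(N-1)+1-4s^2}{4N(1-2s)}\,d_s.
\end{equation}

\begin{thm}\label{thm2}
Let $s\in(0,1/2)$ and $N\ge2$, and assume \eqref{coer}. Let $(\lambda_0,\sigma_0)\in(0,\infty)\times M$ be a $C^1$-stable critical point of
\[\widetilde J(\lambda,\sigma)=\frac{d_1}{2}f(\sigma)\lambda^{2s}+c_*H(\sigma)\lambda.\]
Then \eqref{main2} has a solution $u_\ep$ for every small $\ep>0$, with the regularity and blow-up behavior described in Theorem \ref{thm1}. If $H(\sigma_0)\ne0$, as is assumed in \cite[Theorem 1.2]{CK}, then $\sigma_0$ is a critical point of $|f|/|H|^{2s}$.
\end{thm}

The only earlier proof that we know is that of \cite{CK}. We keep its approximate solution, its choice of scales and its compactness argument for the linearized operator, but we use none of its results. The simplification has three sources.

\emph{There is no reduced energy.} The longest part of \cite{CK} expands a reduced energy, first in $C^0$ and then in $C^1$. The difficulty is that the derivative of the remainder with respect to the center of the bubble is too large. We test the equation with $\pa_ku$ and $x\cdot\nabla u+mu$ instead. After one integration by parts all derivatives fall on the coefficients, and the remainder needs only to be small and to depend continuously on the parameters.

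\emph{There is one function space.} We truncate the nonlinearity at a very high level and remove the truncation by H\"older's inequality. We also replace orthogonality constraints by a term of finite rank. Thus the space depends neither on $\ep$ nor on the bubble, and the supercritical case needs no separate treatment.

\emph{There is one decay estimate.} We rewrite the singular potential $E$ as a first order term with smooth coefficients. Hardy's inequality then reduces every error term in the interior to one weighted integral of the bubble.

These devices have precedents. Locating bubbles by local Pohozaev identities is the method of Peng, Wang and Yan \cite{PWY}, which was adapted to the flat fractional Laplacian in \cite{GLN,WW}. On asymptotically hyperbolic manifolds such identities are used for compactness in \cite{KMW2}. The $C^1$-estimate of \cite{CK}, following \cite{EMP}, already trades parameter derivatives for spatial ones. The finite rank term is E.~Schmidt's classical device (see \cite{VT}), and the truncation of supercritical terms goes back at least to Rabinowitz \cite{Ra}.

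\bigskip\noindent\textbf{Notations.}

\noindent - Points of $\mr^{N+1}_+$ are written $z=(x,t)$. The indices $k,l$ run from $1$ to $N$, and $i,j$ from $0$ to $N$.

\noindent - The traces of $U,V,\Phi,\Psi$ are $u,v,\phi,\psi$, and $v_+=\max\{v,0\}$.

\noindent - $\|U\|^2=\int_X\rho^{1-2s}(|\nabla U|^2+U^2)\,dv_{\bg}$ is the norm of $\mh$, $\|\cdot\|_*$ is the dual norm, and $\|\cdot\|_r$ is the $L^r$ norm on the boundary.

\noindent - $D_0=z\cdot\nabla+m$ and $D_k=\pa_{x_k}$. On traces, $D_0$ acts as $x\cdot\nabla+m$.

\section{Preliminaries}
From now on the hypotheses of one of the two theorems are in force. In either case
\[m>\max\{s,1/2\}.\]

\subsection{The extension problem}
On a collar of $M$ we have $\bg=dt^2+h_t$ with $t=\rho$, and the second fundamental form is $\pi=-\frac12\pa_th_t|_{t=0}$. The definition of $E$ gives
\begin{equation}\label{E}
E=-m\,t^{-2s}\,\pa_t\log\sqrt{\det h_t}=mHt^{-2s}+O(t^{1-2s}).
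\end{equation}
Put $\ml=-\dv_{\bg}(\rho^{1-2s}\nabla\,\cdot)+E$. As in \cite{CK}, $m(N-m)$ is assumed not to be an $L^2$-eigenvalue of $-\Delta_{g^+}$, so that $P$ is defined. We use the following standard linear facts.

\begin{itemize}
\item[(F1)] The trace map is bounded from $\mh$ to $L^{p+1}(M)$ and compact from $\mh$ to $L^2(M)$ (see \cite{GQ}).

\item[(F2)] Each $v\in C^\infty(M)$ has an extension $V\in C^\infty(\overline X)+\rho^{2s}C^\infty(\overline X)$ such that $\ml V=0$ and $-\kappa_s\lim_{\rho\to0}\rho^{1-2s}\pa_\rho V=Pv$ (see \cite[Section 3]{GZ} and \cite[Theorem 5.1]{CG}; recall that $H\equiv0$ if $s\ge1/2$). By Green's formula,
\[Q(V,\Psi)=\int_M(Pv)\psi\qquad\text{for all }\Psi\in\mh.\]

\item[(F3)] $P$ is a symmetric elliptic pseudodifferential operator of order $2s$ \cite{JS,GZ}. Hence the usual regularity theory applies \cite[Chapter 13]{Ta}. If $Pv\in L^r$ with $2\le r<\infty$, then $\|v\|_{H^{2s,r}}\le C(\|Pv\|_r+\|v\|_2)$. If $Pv\in C^\beta$, then $v\in C^{\beta+2s}$, provided that $\beta>0$ and $\beta+2s$ are not integers.
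\end{itemize}

\subsection{The bubble}\label{sub_bubble}
Let $\md$ be the completion of $C_c^\infty(\overline{\mr^{N+1}_+})$ for the inner product
\[\langle U,V\rangle=\kappa_s\int t^{1-2s}\nabla U\cdot\nabla V\,dz.\]
Traces of its elements lie in $L^{p+1}(\mr^N)$. The scaling $V_\delta(z)=\delta^{-m}V(z/\delta)$ preserves the norms of both spaces. We introduce the pointwise quantity
\[[V]=t^{1/2-s}\big(|\nabla V|^2+|z|^{-2}V^2\big)^{1/2}.\]
Multiplying the identity $\dv(t^{1-2s}|z|^{-2}z)=2m\,t^{1-2s}|z|^{-2}$ by $V^2$ and integrating gives Hardy's inequality $\int[V]^2\le C\langle V,V\rangle$.

Let $w=c_{N,s}(1+|x|^2)^{-m}$ be the standard solution of $(-\Delta)^sw=w^p$, and let $W\in\md$ be its Caffarelli--Silvestre extension \cite{CS}. Thus
\begin{equation}\label{Weq}
W(z)=C\int_{\mr^N}\frac{w^p(y)\,dy}{|z-(y,0)|^{2m}},\qquad \langle W,V\rangle=\int w^pv\quad\text{for all }V\in\md,
\end{equation}
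and $\nabla W=O(1+t^{2s-1})$ on bounded sets. Put
\[d_0=\int w^{p+1},\qquad d_1=\int w^2,\qquad d_s=\kappa_s\int t^{2-2s}|\nabla W|^2 .\]
Here $d_1<\infty$ because $N>4s$, and $d_s<\infty$ by the next lemma. The last fact that we quote is the nondegeneracy of the bubble.

\begin{itemize}
\item[(F4)] A function $\Phi\in\md$ satisfies $\langle\Phi,V\rangle=p\int w^{p-1}\phi v$ for all $V\in\md$ if and only if it is a linear combination of $D_0W,\dots,D_NW$. This is \cite[Theorem 1.1]{DDS}; see \cite[Lemma A.1]{CKW} for the formulation in the energy space.
\end{itemize}

\begin{lemma}\label{lem_W}
For $0\le\theta<m$ there is a finite constant $C_\theta$ such that
\begin{equation}\label{decay}
\int|z|^{2\theta}[W_\delta]^2=C_\theta\,\delta^{2\theta}.
\end{equation}
Moreover,
\begin{equation}\label{ident}
\kappa_s\int t^{1-2s}\pa_t(W^2)=-2d_s,\qquad \kappa_s\int t^{2-2s}|\nabla_xW|^2=\frac{1+2s}{4}\,d_s.
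\end{equation}
\end{lemma}
\begin{proof}
The integral formula in \eqref{Weq} gives $W\le w(x)$ and $W\le Ct^{-2m}$, so $W\le C|z|^{-2m}$. Test the equation with $\eta^2W$, where $\eta$ is a cut-off function adapted to $\{R<|z|<2R\}$ and $R\ge1$. This yields
\[\int_{R<|z|<2R}[W]^2\le C(R^{-2m}+R^{-N})\le CR^{-2m}.\]
Summing over dyadic $R$, using Hardy's inequality for $|z|<1$, and scaling, we obtain \eqref{decay}.

Since $\dv(t^{1-2s}\nabla W)=0$, we have
\begin{align*}
\dv\big(t^{2-2s}W\nabla W\big)&=t^{2-2s}|\nabla W|^2+\tfrac12t^{1-2s}\pa_t(W^2),\\
\dv\big(t^{3-2s}(W_t\nabla W-\tfrac12|\nabla W|^2e_t)\big)&=2t^{2-2s}W_t^2-\tfrac{3-2s}{2}\,t^{2-2s}|\nabla W|^2.
\end{align*}
Neither field has flux through $\{t=0\}$. Both are $O(|z|^2[W]^2)$, so by \eqref{decay} with $\theta=1/2$ a cut-off at infinity contributes nothing in the limit. Integration gives \eqref{ident}.
\end{proof}
The identities \eqref{ident} are obtained in \cite[Lemma 6.3]{CK} by means of Bessel functions.

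\subsection{The form $Q$ near the boundary}
Choose a smooth orthonormal frame of $TM$ near $\sigma_0$. For $\sigma$ near $\sigma_0$, let $y$ be the associated normal coordinates at $\sigma$, and put
\[x_1=\int_0^{y_1}\sqrt{\det\hh}\,(r,y_2,\dots,y_N)\,dr,\qquad x_k=y_k\quad(k\ge2).\]
Then $x=y+O(|y|^3)$, and so
\[dv_{\hh}=dx,\qquad \hh_{kl}=\delta_{kl}+O(|x|^2).\]
We use $z=(x,t)$ as a chart of $\overline X$ on a fixed half ball $B=\{|z|<2r_0,\ t\ge0\}$. It depends smoothly on $\sigma$. Let $0\le\chi\le1$ be a smooth radial function, compactly supported in $B$ and equal to $1$ for $|z|\le r_0$. Hardy's inequality gives $\int_B[\Psi]^2\le C\|\Psi\|^2$ for $\Psi\in\mh$.

Put $\omega=\sqrt{\det h_t}$, so that $\omega(x,0)=1$ and $\pa_t\omega(x,0)=-H(x)$. By \eqref{E},
\[E\,dv_{\bg}=\big(mH(x)t^{-2s}+c(z)t^{1-2s}\big)\,dz\]
with $c$ smooth. If $s<1/2$, we integrate the first term by parts in $t$; otherwise it vanishes. Therefore, whenever $V$ is compactly supported in $B$,
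\begin{equation}\label{local}
Q(U,V)=\int q(U,V)\,dz,\qquad q(U,V)=\kappa_st^{1-2s}\big(a\nabla U\cdot\nabla V+b\,\pa_t(UV)+c\,UV\big).
\end{equation}
Here $a=\omega\bg^{-1}$, while $b=-\frac{m}{1-2s}H(x)$ if $s<1/2$ and $b=0$ otherwise. All coefficients are smooth. The matrix $a$ is block diagonal, and $a(x,0)=I+O(|x|^2)$. On $\{t=0\}$ we have $\pa_ta^{kl}=2\pi^{kl}-H\hh^{kl}$, whence
\begin{equation}\label{trace}
\sum_k\pa_ta^{kk}(x,0)=(2-N)H(x)+O(|x|^2),\qquad \pa_ta^{tt}(x,0)=-H(x).
\end{equation}

Since $t^{1/2-s}|V|\le|z|[V]$, any expression of the form $q$ with smooth coefficients obeys
\begin{equation}\label{small}
|q(U,V)|\le C|z|[U][V]\quad\text{in $B$, if its matrix coefficient vanishes at }0.
\end{equation}
We apply this with $a-I$ in place of $a$. Terms containing $\nabla\chi$ satisfy the same bound, since they vanish for $|z|<r_0$. Thus, for $V\in\md$ and $\Psi\in\mh$,
\begin{equation}\label{flat}
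\big|Q(\chi V,\Psi)-\langle V,\chi\Psi\rangle\big|\le C\Big(\int_B|z|^2[V]^2\Big)^{1/2}\|\Psi\|.
\end{equation}

\section{Setting for the problem}
We write both equations as $Pu+f_\ep u=u^{p+\tau}$, and fix exponents according to the following table.
\[\begin{array}{c|c|c|c|c|c}
&f_\ep&\tau&\alpha&\mu&\gamma\\ \hline
\text{\eqref{main1}}&f&\pm\ep&1/(2s)&\ep&s<\gamma<\min\{2s,m,1\}\\
\text{\eqref{main2}}&\ep f&0&1/(1-2s)&\ep^\alpha&1/2<\gamma<1-s
\end{array}\]
The parameters $(\lambda,\sigma)$ range over a compact set $\mo=[\lambda_1,\lambda_2]\times\overline\Lambda$, where $\lambda_1>0$ and $\Lambda$ is a small ball around $\sigma_0$. We put $\delta=\ep^\alpha\lambda$. All estimates below are uniform on $\mo$ as $\ep\to0$. In both cases
\[s<\gamma<\min\{m,1\},\qquad \delta^{2\gamma}=o(\mu).\]

\subsection{The energy norm}
Let $Q_\ep(U,V)=Q(U,V)+\int_Mf_\ep uv$. The integration by parts leading to \eqref{local} shows that
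\[\int_X|E|U^2\le C\int_X\rho^{1-2s}\big(|U||\nabla U|+U^2\big).\]
The compactness in (F1) gives $\|u\|_2^2\le\eta\|U\|^2+C_\eta\int_X\rho^{1-2s}U^2$ for each $\eta>0$. Hence $Q_\ep$ is bounded on $\mh$, and $Q_\ep(U,U)\ge\frac{\kappa_s}2\|U\|^2-C\int_X\rho^{1-2s}U^2$. We add a large multiple of \eqref{coer} and note that $f_\ep-\tilde f=O(\ep)$. For small $\ep$ this gives
\begin{equation}\label{norm}
Q_\ep(U,U)\ge C^{-1}\|U\|^2.
\end{equation}

\subsection{The intermediate problem}
The approximate solution is $\mw=\chi W_\delta$ in the chart centered at $\sigma$, and we also write $\mw$ for its trace. The truncated nonlinearity is
\[g(v)=\min\{v_+,K\}^{p+\tau},\qquad K=\ep^{-N\alpha}.\]
It is bounded and Lipschitz. Note that $K$ is comparable to $\delta^{-N}$, so $\mw\le C\delta^{-m}\le K/2$. Since $|\tau|\log K=O(\delta^\gamma)$, the mean value theorem in the exponent gives, for $v<K$,
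\begin{equation}\label{g}
|g(v)-v_+^p|\le C\delta^\gamma(1+v_+^p),\qquad |g'(v)-pv_+^{p-1}|\le C\delta^\gamma(1+v_+^{p-1}).
\end{equation}

The functions $D_jw$ are linearly independent, so there are $\zeta_i\in C_c^\infty(\mr^N)$ with $\int\zeta_iD_jw=\delta_{ij}$. Put
\[\zeta_{i,\delta}(x)=\delta^{-mp}\zeta_i(x/\delta),\qquad \ell_i(\psi)=\int\zeta_{i,\delta}\psi\,dx.\]
Then $\ell_i(v_\delta)=\int\zeta_iv$ and $|\ell_i(\psi)|\le C\|\psi\|_{p+1}$. For small $\ep$ we also have $|\zeta_{i,\delta}|\le C\mw^p$, and $\chi=1$ on the support of $\zeta_{i,\delta}$. The intermediate problem is to find $U=\mw+\Phi\in\mh$ such that
\begin{equation}\label{inter}
Q_\ep(U,\Psi)=\int_Mg(u)\psi-\sum_i\ell_i(\phi)\ell_i(\psi)\qquad\text{for all }\Psi\in\mh.
\end{equation}

\section{Solvability of the intermediate problem}
Problem \eqref{inter} can be written as $L\Phi=R+\mathcal N(\Phi)$ in $\mh^*$, where
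\begin{align*}
(L\Phi)(\Psi)&=Q_\ep(\Phi,\Psi)-p\int_M\mw^{p-1}\phi\psi+\sum_i\ell_i(\phi)\ell_i(\psi),\\
R(\Psi)&=\int_Mg(\mw)\psi-Q_\ep(\mw,\Psi),\\
\mathcal N(\Phi)(\Psi)&=\int_M\big(g(\mw+\phi)-g(\mw)-p\mw^{p-1}\phi\big)\psi.
\end{align*}

\subsection{The error}
\begin{lemma}\label{lem_err}
We have $\|R\|_*\le C\delta^\gamma$.
\end{lemma}
\begin{proof}
By \eqref{flat}, \eqref{Weq} and \eqref{decay},
\[Q(\mw,\Psi)=\int\chi w_\delta^p\psi+O(\delta^\gamma\|\Psi\|).\]
It remains to bound $g(\mw)-\mw^p$, $\mw^p-\chi w_\delta^p$ and $f_\ep\mw$ by $C\delta^\gamma$ in $L^{(p+1)/p}(M)$. The first bound follows from \eqref{g}, and the second function is $O(\delta^{mp})$ pointwise. For \eqref{main1} we use $w_\delta\le C\delta^\gamma|x|^{-m-\gamma}$; this power of $|x|$ is locally in $L^{(p+1)/p}$ because $\gamma<2s$. For \eqref{main2} we use $\ep\|w_\delta\|_2\le C\delta^{1-2s}\delta^s\le C\delta^\gamma$.
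\end{proof}

\subsection{The linearized operator}
\begin{lemma}\label{lem_lin}
For small $\ep$, the operator $L:\mh\to\mh^*$ is invertible and $\|L^{-1}\|\le C$.
\end{lemma}
\begin{proof}
As $L$ is bounded and symmetric, it suffices to prove that $\|\Phi\|\le C\|L\Phi\|_*$. If this fails, there are $\ep_n\to0$, parameters in $\mo$, and $\Phi_n\in\mh$ with $\|\Phi_n\|=1$ and $\|L\Phi_n\|_*\to0$. Write $\chi\Phi_n=(\tilde\Phi_n)_{\delta_n}$. Along a subsequence, $\tilde\Phi_n\rightharpoonup\tilde\Phi$ in $\md$, and the traces converge weakly in $L^{p+1}$ and strongly in $L^2_{\rm loc}$.

Test with $V_{\delta_n}$, where $V\in C_c^\infty(\overline{\mr^{N+1}_+})$. The error in \eqref{flat} is $O(\delta_n)$, and the term containing $f_\ep$ is $O(\delta_n^s)$. In the limit,
\[\langle\tilde\Phi,V\rangle-p\int w^{p-1}\tilde\phi v+\sum_i\int\zeta_i\tilde\phi\int\zeta_iv=0.\]
By density this holds for all $V\in\md$. The choice $V=D_jW$ gives $\int\zeta_j\tilde\phi=0$ for each $j$. Then $\tilde\Phi$ is a combination of the $D_jW$ by (F4), and its coefficients $\int\zeta_j\tilde\phi$ vanish. So $\tilde\Phi=0$.

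Now $\tilde\phi_n^2\rightharpoonup0$ in $L^{(p+1)/2}$, and $w^{p-1}$ lies in the dual space $L^{N/2s}$. Also $\mw\to0$ uniformly outside $\{|x|<r_0\}$. Hence
\[Q_{\ep_n}(\Phi_n,\Phi_n)\le(L\Phi_n)(\Phi_n)+p\int w^{p-1}\tilde\phi_n^2+o(1)\to0,\]
which contradicts \eqref{norm}.
\end{proof}

\subsection{The nonlinear problem}
\begin{prop}\label{prop_inter}
For small $\ep$, problem \eqref{inter} has a solution $U=\mw+\Phi$ with $\|\Phi\|\le C\delta^\gamma$, and $\Phi\in\mh$ depends continuously on $(\lambda,\sigma)\in\mo$. The trace $u$ belongs to $C^{1,\beta}(M)$ for all $\beta<\min\{2s,1\}$, satisfies $\|u\|_\infty<K$, and solves
\begin{equation}\label{equ}
Pu+f_\ep u-u_+^{p+\tau}=-\sum_i\ell_i(\phi)\zeta_{i,\delta}.
\end{equation}
\end{prop}
\begin{proof}
\textsc{Step 1: Existence.} For each $\eta>0$ and small $\ep$,
\[|g'(\mw+\phi)-p\mw^{p-1}|\le\eta(1+\mw^{p-1})+C_\eta|\phi|^{p-1}.\]
Where $\mw+\phi<K$, this follows from \eqref{g}. Elsewhere $g'=0$ and $\mw\le|\phi|$. Since $(p-1)N/2s=p+1$, the left-hand side is $o(1)$ in $L^{N/2s}(M)$, uniformly on the ball $\|\Phi\|\le C_0\ep^{\alpha\gamma}$, for any fixed $C_0$. By H\"older's inequality and (F1), $\mathcal N$ has Lipschitz constant $o(1)$ on this ball. Also $\mathcal N(0)=0$.

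By Lemmas \ref{lem_err} and \ref{lem_lin}, the map $\Phi\mapsto L^{-1}(R+\mathcal N(\Phi))$ is a uniform contraction of the ball if $C_0$ is large and $\ep$ is small. It depends continuously on $(\lambda,\sigma)$, hence so does its fixed point.

\medskip\noindent\textsc{Step 2: Regularity.} Testing \eqref{inter} with the extensions in (F2) shows that, in the sense of distributions,
\[Pu+f_\ep u=h:=g(u)-\sum_i\ell_i(\phi)\zeta_{i,\delta}.\]
The function $h$ is bounded. Iterating (F3) and the Sobolev embedding gives $u\in H^{2s,r}$ for all $r<\infty$, so $u$ is H\"older continuous. Since $g$ is Lipschitz and $f\in C^1$, the H\"older part of (F3) gains $2s$ derivatives at each further step. This gives the stated regularity.

\medskip\noindent\textsc{Step 3: Removal of the truncation.} Fix $r>N/2s$. By (F3), $\|u\|_\infty\le C(\|h\|_r+\|u\|_r)$, and interpolation lets us replace $\|u\|_r$ by the bounded quantity $\|u\|_2$. Furthermore,
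\[|h|\le C\big(1+\mw^p+\min\{|\phi|,K\}^p\big).\]
Put $\vartheta=p-(p+1)/r$. The inequality $\|v^p\|_r\le\|v\|_\infty^{\vartheta}\|v\|_{p+1}^{p-\vartheta}$, valid for $v\ge0$, gives
\[\|u\|_\infty\le C\big(\delta^{-m\vartheta}+\delta^{-N\vartheta+\gamma(p-\vartheta)}\big).\]
As $r\downarrow N/2s$ we have $\vartheta\downarrow1$, and for $\vartheta=1$ both exponents exceed $-N$. Choosing $r$ close to $N/2s$, we get $\|u\|_\infty=o(\delta^{-N})=o(K)$. Therefore $g(u)=u_+^{p+\tau}$.
\end{proof}

\section{Finite dimensional reduction}
For the function $u$ of Proposition \ref{prop_inter}, define $\cR=(\cR_0,\dots,\cR_N)$ by
\[\cR_j(\lambda,\sigma)=\int\big(Pu+f_\ep u-u_+^{p+\tau}\big)\,\chi D_ju\,dx.\]

\begin{prop}\label{prop_red}
For small $\ep$, the map $\cR$ is continuous on $\mo$. If $\cR(\lambda,\sigma)=0$, then $u>0$ and $Pu+f_\ep u=u^{p+\tau}$.
\end{prop}
\begin{proof}
By \eqref{equ}, $\cR_j=-\sum_i\ell_i(\phi)\ell_i(D_ju)$. Moving $D_j$ onto $\zeta_{i,\delta}$ shows that $\cR_j$ is continuous. Write $\phi=\tilde\phi_\delta$ in the chart. The numbers $\ell_i(D_0u)$ for $j=0$, and $\delta\ell_i(D_ju)$ for $j\ge1$, are equal to
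\[\int\zeta_iD_j(w+\tilde\phi)=\delta_{ij}+\int(D_j^*\zeta_i)\tilde\phi=\delta_{ij}+O(\|\Phi\|).\]
This matrix is invertible, so $\cR=0$ forces $\ell_i(\phi)=0$ for all $i$.

It remains to prove positivity. We now have $Q_\ep(U,\Psi)=\int u_+^{p+\tau}\psi$. Taking $\Psi=\min\{U,0\}$ and using \eqref{norm} gives $U\ge0$. As $U\not\equiv0$, the interior strong maximum principle gives $U>0$ in $X$.

By \eqref{E}, $E=O(t^{-\theta})$ for some $\theta\in[0,1)$. Fix $0<\nu<1-\theta$ and $A$ with $2s\kappa_sA\ge\|f\|_\infty$. The function $V=1+At^{2s}+t^{2s+\nu}$ satisfies
\[\ml V=-\nu(2s+\nu)t^{\nu-1}+O(t^{-\theta})\le0\]
on a thin collar $\{0<t\le t_0\}$. On $M$ it satisfies $-\kappa_st^{1-2s}\pa_tV+f_\ep V\le0$. Choose $\eta>0$ with $\eta V<U$ on $\{t=t_0\}$. Let $\Psi=(\eta V-U)_+$ on the collar, extended by zero. Then $Q_\ep(\Psi,\Psi)=Q_\ep(\eta V-U,\Psi)\le0$. Thus $\Psi=0$, and $u\ge\eta$.
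\end{proof}

\section{Expansion of the Pohozaev integrals}
Define
\[\mj(\lambda,\sigma)=\frac{d_1}{2}f(\sigma)\lambda^{2s}\pm\frac{m^2d_0}{N}\log\lambda\quad\text{for \eqref{main1}},\qquad \mj=\widetilde J\quad\text{for \eqref{main2}}.\]

\begin{prop}\label{prop_exp}
As $\ep\to0$, $-\mu^{-1}\cR\to(\lambda\pa_\lambda\mj,\nabla_\sigma\mj)$ uniformly on $\mo$. Here $\nabla_\sigma$ is expressed in the chosen frame.
\end{prop}

The geometry enters only through the next lemma. Put $H_0=H(\sigma)$ and $H_k=\pa_kH(\sigma)$. When $s\ge1/2$, the product $c_*H_j$ is to be read as $0$.

\begin{lemma}\label{lem_poh}
We have $\int(Pu)\,\chi D_ju=-c_*H_j\,\delta+O(\delta^{2\gamma})$.
\end{lemma}
\begin{proof}
\textsc{Step 1: The Pohozaev identity.} Let $q_j$ be the expression $q$ of \eqref{local} with the coefficients
\begin{align*}
(a_0,b_0,c_0)&=(z\cdot\nabla a,\ b+z\cdot\nabla b,\ 2c+z\cdot\nabla c),\\
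(a_k,b_k,c_k)&=(\pa_ka,\ \pa_kb,\ \pa_kc).
\end{align*}
With $Y_0=z$ and $Y_k=e_k$, we have the pointwise identity
\[2q(V,D_jV)=\dv\big(q(V,V)Y_j\big)-q_j(V,V).\]
For $j\ge1$ this is the product rule. For $j=0$ one also uses $\nabla D_0=(D_0+1)\nabla$ and $\dv(t^{1-2s}z)=(2m+2)t^{1-2s}$.

Let $v$ be smooth and let $V$ be its extension from (F2). The function $\chi D_jV$ again lies in $C^\infty+\rho^{2s}C^\infty\subset\mh$, so
\[\int(Pv)\chi D_jv=\int q(V,\chi D_jV).\]
Insert the pointwise identity and integrate by parts. There is no boundary term, because $t\,q(V,V)\to0$ as $t\to0$. The terms containing $\nabla\chi$ are $O([V]^2)$ and vanish for $|z|<r_0$. Therefore
\begin{equation}\label{poh}
\Big|\int(Pv)\chi D_jv+\frac12\int\chi q_j(V,V)\Big|\le C\int_{B\cap\{|z|>r_0\}}[V]^2.
\end{equation}

By Proposition \ref{prop_inter}, $u\in H^{1+s}(M)$. Take smooth $v_n\to u$ in this space, with extensions $V_n$. Then $Pv_n\to Pu$ and $\chi D_jv_n\to\chi D_ju$ in $L^2$. Moreover,
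\[Q_\ep(V_n-U,V_n-U)=\int_M(v_n-u)(P+f_\ep)(v_n-u)\to0,\]
so $V_n\to U$ in $\mh$. Hence \eqref{poh} holds for the pair $(u,U)$.

\medskip\noindent\textsc{Step 2: Replacing $U$ by the bubble.} By \eqref{decay} and Proposition \ref{prop_inter},
\[\int_{|z|>r_0}[W_\delta]^2+\int_B|z|^2[W_\delta]^2+\int_B[U-W_\delta]^2=O(\delta^{2\gamma}).\]
Thus the right-hand side of \eqref{poh} is $O(\delta^{2\gamma})$ for $V=U$. Since $a_j(0)=0$ for every $j$, estimate \eqref{small} applies to $q_j$. The Cauchy--Schwarz inequality then gives
\[\int\chi q_j(U,U)=\int\chi q_j(W_\delta,W_\delta)+O(\delta^{2\gamma}).\]

\medskip\noindent\textsc{Step 3: Freezing the coefficients.} In the last integral, replace $\chi a_j$, $\chi b_j$ and $\chi c_j$ on the whole half space by $z\cdot\nabla a_j(0)$, $b_j(0)$ and $0$. The integrand changes by at most $C\min\{|z|^2,|z|\}[W_\delta]^2$. By \eqref{decay} with $\theta=\max\{\gamma,1/2\}$, the resulting error is $O(\delta^{2\gamma})$.

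The terms $x_k\pa_ka_j(0)\nabla W_\delta\cdot\nabla W_\delta$ are odd in $x$, so their integrals vanish. After scaling, what remains is
\[\delta\,\kappa_s\int t^{1-2s}\big(t\,\pa_ta_j(0)\nabla W\cdot\nabla W+b_j(0)\,\pa_t(W^2)\big).\]
As $W$ is radial in $x$, only the trace of the tangential block of $\pa_ta_j(0)$ and its normal entry contribute. By \eqref{trace}, these equal $(2-N)H_j$ and $-H_j$. So the expression vanishes if $s\ge1/2$. If $s<1/2$, then $b_j(0)=-\frac m{1-2s}H_j$, and by \eqref{ident} the expression equals
\[\delta H_jd_s\Big(\frac{2-N}{N}\cdot\frac{1+2s}{4}-\frac{3-2s}{4}+\frac{N-2s}{1-2s}\Big)=2c_*H_j\,\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exp}]
We first treat the potential. Integration by parts gives
\[\int\chi fuD_0u=-\int\Big(s\chi f+\frac12x\cdot\nabla(\chi f)\Big)u^2,\qquad \int\chi fuD_ku=-\frac12\int\pa_k(\chi f)u^2.\]
Since $\|\phi\|_2=O(\delta^\gamma)=o(\delta^s)$, the measures $\delta^{-2s}u^2dx$ converge to $d_1$ times the Dirac mass at $0$. Hence the two integrals equal, respectively,
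\[-\delta^{2s}\big(sd_1f(\sigma)+o(1)\big)\quad\text{and}\quad-\delta^{2s}\Big(\frac{d_1}2\pa_kf(\sigma)+o(1)\Big).\]

Next we treat the nonlinear term. Put $G=u_+^{p+1+\tau}/(p+1+\tau)$. Using $N=m(p+1)$, we find
\[\int\chi u_+^{p+\tau}D_0u=\int(m\tau\chi-x\cdot\nabla\chi)G,\qquad \int\chi u_+^{p+\tau}D_ku=-\int(\pa_k\chi)G.\]
Since $u<K$, we have $G\le C(u^2+|u|^{p+1})$. On the support of $\nabla\chi$ we have $u=\phi+O(\delta^m)$, so the terms containing $\nabla\chi$ are $O(\delta^{2\gamma})$. By \eqref{g}, $\int\chi G\to d_0/(p+1)=md_0/N$.

Combining these facts with Lemma \ref{lem_poh}, and noting that $\tau$ and $\delta^{2s}\|f_\ep\|_{C^1}$ are $O(\mu)$, we obtain
\begin{align*}
-\cR_0&=c_*H_0\,\delta+sd_1f_\ep(\sigma)\,\delta^{2s}+\frac{m^2d_0}{N}\,\tau+o(\mu),\\
-\cR_k&=c_*H_k\,\delta+\frac{d_1}{2}\pa_kf_\ep(\sigma)\,\delta^{2s}+o(\mu).
\end{align*}
For \eqref{main1} we have $\delta^{2s}=\mu\lambda^{2s}$ and $\tau=\pm\mu$. Moreover $c_*H_j\delta=o(\mu)$, because either $s<1/2$ or $H\equiv0$. For \eqref{main2} we have $\delta=\mu\lambda$, $\ep\delta^{2s}=\mu\lambda^{2s}$ and $\tau=0$. The claim follows in both cases.
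\end{proof}

\section{Conclusion of the proofs of Theorems \ref{thm1} and \ref{thm2}}
Let $\mathcal F=(\lambda\pa_\lambda\mj,\nabla_\sigma\mj)$. We claim that $\mo$ can be chosen so that $\mathcal F$ has exactly one zero $(\lambda_0,\sigma_0)$ in $\mo$, lying in the interior, and $\deg(\mathcal F,\mo,0)\ne0$. In Theorem \ref{thm2} this is the hypothesis, since the positive factor $\lambda$ does not affect the degree. In Theorem \ref{thm1},
\[\mathcal F=\Big(sd_1f(\sigma)\lambda^{2s}\pm\frac{m^2d_0}{N},\ \frac{d_1}{2}\lambda^{2s}\nabla f(\sigma)\Big),\qquad \pm f(\sigma_0)<0.\]
Choose $\Lambda$ so that $\sigma_0$ is the only critical point of $f$ in $\overline\Lambda$. Then the only zero of $\mathcal F$ is $(\lambda_0,\sigma_0)$, where $\lambda_0^{2s}=m^2d_0/(Nsd_1|f(\sigma_0)|)$, and we take $\lambda_1<\lambda_0<\lambda_2$. Deform $f(\sigma)$ linearly to $f(\sigma_0)$ in the first component, and $\lambda$ linearly to $\lambda_0$ in the second. No new zero appears, and the result is a product map whose first factor is strictly monotone. Hence $|\deg(\mathcal F,\mo,0)|=|\deg(\nabla f,\Lambda,0)|\ne0$, which proves the claim.

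By Proposition \ref{prop_exp} and the stability of the degree, $\cR$ has a zero $(\lambda_\ep,\sigma_\ep)\in\mo$ for every small $\ep$. Each limit point of these zeros is a zero of $\mathcal F$, so $(\lambda_\ep,\sigma_\ep)\to(\lambda_0,\sigma_0)$. Propositions \ref{prop_inter} and \ref{prop_red} provide a positive solution $u_\ep\in C^{1,\beta}(M)$ with $\|u_\ep-\mw\|_{p+1}\to0$. Thus $u_\ep^{p+1}dv_{\hh}$ converges to $d_0$ times the Dirac mass at $\sigma_0$. In particular, the supremum of $u_\ep$ over any neighborhood of $\sigma_0$ tends to infinity.

Finally, at a critical point of $\widetilde J$ we have
\[sd_1f\lambda^{2s}=-c_*H\lambda,\qquad \frac{d_1}{2}\lambda^{2s}\nabla f=-c_*\lambda\nabla H.\]
If $H(\sigma_0)\ne0$, then $f(\sigma_0)\ne0$, and division gives $\nabla f/f=2s\nabla H/H$ at $\sigma_0$. So $\sigma_0$ is a critical point of $|f|/|H|^{2s}$. \qed

\appendix
\section{The signs in Theorem \ref{thm1}}\label{app}
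This appendix is not used above. It shows that the statement printed in \cite{CK}, which pairs $f(\sigma_0)<0$ with $(1_-)$, cannot hold. The argument is the method of moving spheres in integral form \cite{Li}.

Let $X$ be the hyperbolic ball and $M$ the round sphere $S^N$. Then $H\equiv0$, and $P^{-1}$ has kernel $C|\xi-\xi'|^{-2m}$. Take $f=-\eta e^{\eta\xi_1}$ with $\eta>0$ small. Condition \eqref{coer} holds, and the negative function $f$ has nondegenerate critical points. We show that the positive $C^1$ solutions $u$ of $(1_-)$ are bounded uniformly for small $\ep$.

Let $\Sigma$ be a cap of radius $r\le\pi/4$, let $\varphi$ be the conformal reflection in $\pa\Sigma$, and let $\Omega$ be its conformal factor. At distance $\theta<r$ from the center of $\Sigma$, with $y=\log\big(\tan\frac r2/\tan\frac\theta2\big)>0$, one has
\[\Omega=\frac{1+\cos r\tanh y}{1-\cos r\tanh y}>1,\qquad \operatorname{dist}(\xi,\varphi(\xi))\le\min\{2y,\pi\}\le C\log\Omega.\]
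Hence $\Omega^{2s}|f\circ\varphi|>|f|$ in $\Sigma$ if $\eta$ is small. Put $u_r=\Omega^m\,u\circ\varphi$. Conformal covariance gives, for $\xi\in\Sigma$,
\[(u_r-u)(\xi)=\int_\Sigma k(\xi,\xi')\big(\Omega^{2s}|f\circ\varphi|u_r+\Omega^{m\ep}u_r^{p-\ep}-|f|u-u^{p-\ep}\big)(\xi')\,d\xi',\]
with the usual reflection kernel $0<k\le C|\xi-\xi'|^{-2m}$.

On the set $S_r=\Sigma\cap\{u>u_r\}$ it follows that $u-u_r\le C_u\int_{S_r}|\xi-\xi'|^{-2m}(u-u_r)\,d\xi'$. So $S_r$ is empty as soon as its measure is below a threshold depending only on $u$. When $S_r$ is empty, the formula gives $u_r>u$ in $\Sigma$. For a fixed center, the set of $r$ with $S_r=\emptyset$ therefore contains all small $r$, and it is open and closed in $(0,\pi/4]$. Hence it contains $\pi/4$.

Differentiating $u_{\pi/4}\ge u$ along the inner normal $n$ of $\pa\Sigma$ gives $\pa_n\log u\le m$. Since the cap is arbitrary, $|\nabla\log u|\le m$ on $S^N$. Finally, $u\ge P^{-1}(u^{p-\ep})$ implies $\min u\le C$. Thus $u\le C$, and no blow-up occurs.

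\begin{thebibliography}{99}\small
\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.
\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.
\bibitem{CKW} H. Chen, S. Kim and J. Wei, \emph{Sharp quantitative stability estimates for critical points of fractional Sobolev inequalities}, arXiv:2408.07775.
\bibitem{CK} W. Choi and S. Kim, \emph{On perturbations of the fractional Yamabe problem}, arXiv:1501.00641. All references are to the arXiv text.
\bibitem{DDS} J. D\'avila, M. del Pino and Y. Sire, \emph{Nondegeneracy of the bubble in the critical case for nonlocal equations}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3865--3870.
\bibitem{EMP} P. Esposito, M. Musso and A. Pistoia, \emph{Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent}, J. Differential Equations \textbf{227} (2006), 29--68.
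\bibitem{GQ} M. d. M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE \textbf{6} (2013), 1535--1576.
\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.
\bibitem{GLN} Y. Guo, T. Liu and J. Nie, \emph{Solutions for fractional operator problem via local Pohozaev identities}, arXiv:1904.08316.
\bibitem{JS} M. S. Joshi and A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. \textbf{184} (2000), 41--86.
\bibitem{KMW1} S. Kim, M. Musso and J. Wei, \emph{Existence theorems of the fractional Yamabe problem}, Anal. PDE \textbf{11} (2018), 75--113.
\bibitem{KMW2} S. Kim, M. Musso and J. Wei, \emph{A compactness theorem for the fractional Yamabe problem, Part I: The nonumbilic conformal infinity}, J. Eur. Math. Soc. \textbf{23} (2021), 3017--3073.
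\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.
\bibitem{MPV} A. M. Micheletti, A. Pistoia and J. V\'etois, \emph{Blow-up solutions for asymptotically critical elliptic equations on Riemannian manifolds}, Indiana Univ. Math. J. \textbf{58} (2009), 1719--1746.
\bibitem{PWY} S. Peng, C. Wang and S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. \textbf{274} (2018), 2606--2633.
\bibitem{Ra} P. H. Rabinowitz, \emph{Variational methods for nonlinear elliptic eigenvalue problems}, Indiana Univ. Math. J. \textbf{23} (1974), 729--754.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
\bibitem{VT} M. M. Vainberg and V. A. Trenogin, \emph{Theory of Branching of Solutions of Non-linear Equations}, Noordhoff, 1974.
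\bibitem{WW} C. Wang and S. Wei, \emph{Large number of bubble solutions for a perturbed fractional Laplacian equation}, arXiv:1908.03386.
\end{thebibliography}
\end{document}
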